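\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\gap}{gap}
\newcommand{\gs}{g_{\mathrm{sym}}}
\newcommand{\gn}{g_{\mathrm{nor}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The smallest eigenvalue gap of a symmetric integer matrix is $(nh)^{-\Theta(n^2)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the least possible distance between distinct eigenvalues of a symmetric $n\times n$ matrix with integer entries in $[-h,h]$ is $(nh)^{-\Theta(n^2)}$, and that it is $n^{-\Theta(n^2)}$ for graphs and $2^{-\Theta(n^2)}$ for trees. This settles a question raised by Abrams, Landau, Pommersheim and Srivastava in 2022, and also improves their bounds for matrices that need not be symmetric.
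\end{abstract}

\section{Introduction}

Let $A$ be an $n\times n$ integer matrix of height at most $h$, meaning that its entries lie in $[-h,h]$, and let
\[
\gap(A)=\min\{|\theta-\theta'| : \theta\neq\theta' \text{ are eigenvalues of } A\}.
\]
This number determines how much precision is needed to tell the eigenvalues of $A$ apart, and so it enters the worst case analysis of algorithms for diagonalization (see \cite[Section 1.2]{ALPS}). Write $g(n,h)$ for its minimum over all such matrices, and $\gn(n,h)$ and $\gs(n,h)$ for the minima over the normal and the symmetric ones. Root separation bounds for integer polynomials \cite{Mahler} give $g(n,h)\geq (nh)^{-O(n^2)}$. The classical examples of close eigenvalues are very far from this bound. They are symmetric tridiagonal matrices, due to Wilkinson \cite{Wilkinson} and to Parlett and Lu \cite{ParlettLu}, and they give $\gs(n,h)<2h^{-(n-2)}$.

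In 2022, Abrams, Landau, Pommersheim and Srivastava \cite{ALPS} proved that $g(n,h)\leq h^{-n^2/16+o(n^2)}$, which has the right order in the exponent when $h$ is at least a fixed power of $n$. They also found $0$-$1$ matrices with gap at most $2^{-n^2/64+o(n^2)}$. Their matrices are not symmetric. They left open the asymptotics of $\gs$ and $\gn$, and pointed out that the truth might be closer to the bound of Parlett and Lu. For graphs, the smallest gaps we know of in the literature are between the two largest eigenvalues, where Liu, Tait and Wang \cite[Lemma 4.1]{LTW} obtain $n^{-(1-o(1))n}$.

In this paper we show that the exponent is quadratic in $n$ for symmetric matrices, for graphs, and even for trees of maximum degree three. In each case we determine it up to an absolute constant factor. The method comes from quantum walks. To rule out perfect state transfer in trees, Coutinho, Juliano and Spier \cite{CJS} described the eigenvalues supported on two strongly cospectral vertices as the zeros of two rational functions, and showed that a small difference between the functions forces two zeros to be close. They needed a gap of $\sqrt2$. We design graphs in which the same difference vanishes to high order at a point extremely near an eigenvalue.

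\section{Preliminaries}\label{sec:prelim}

A weighted graph $G$ is identified with a real symmetric matrix $A(G)$, whose diagonal entries are the weights of the loops. The word \emph{graph} on its own means a simple unweighted graph, and an edge has weight $1$ unless we say otherwise. We write $\phi^G$ for the characteristic polynomial and $\gap(G)$ for $\gap(A(G))$. The characteristic vector of a vertex $i$ is $\ket i$, and its transpose is $\bra i$. The gap of a matrix with only one distinct eigenvalue is taken to be infinite. Appending a zero row and column never increases the gap, so it is enough to construct examples of order at most $n$.

\subsection{Locating eigenvalues}

For a real symmetric matrix $A$ and a real unit vector $\ket x$, define the rational function
\[
\alpha_x^A(t)=\frac{1}{\bra x (tI-A)^{-1}\ket x}.
\]
For a vertex $i$ of $G$ this is $\alpha_i^G=\phi^G/\phi^{G\setminus i}$. The next lemma is standard. It also follows from the fact that these functions have derivative at least $1$ (see \cite[Lemma 4]{CJSstrong}).

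\begin{lemma}\label{lem:locate}
The zeros of $\alpha=\alpha_x^A$ are the eigenvalues of $A$ that have an eigenvector not orthogonal to $\ket x$. If $s\in\mathbb R$ is neither a zero nor a pole of $\alpha$, then $\alpha$ has a zero $\theta$ with
\[
0<|\theta-s|\leq|\alpha(s)|.
\]
\end{lemma}
\begin{proof}
Let $\Phi$ be the set of eigenvalues described in the statement. By the spectral decomposition,
\[
\frac1{\alpha(t)}=\sum_{\theta\in\Phi}\frac{w_\theta}{t-\theta},\qquad w_\theta>0,\qquad \sum_{\theta\in\Phi}w_\theta=1.
\]
So $\Phi$ is the set of zeros of $\alpha$. In particular $s\notin\Phi$, and the triangle inequality gives $1/|\alpha(s)|\leq 1/\min_{\theta\in\Phi}|s-\theta|$.
\end{proof}

\subsection{Inverses}

We use three elementary formulas. The first is the Schur complement formula: if $W$ is invertible, then
\[
T=\begin{pmatrix}U&V\\V^{\mathsf T}&W\end{pmatrix}
\]
is invertible exactly when $U-VW^{-1}V^{\mathsf T}$ is, and the inverse of the latter is the upper left block of $T^{-1}$. For example, if $G$ is obtained from disjoint weighted graphs $X$ and $Y$ by adding an edge from $i\in V(X)$ to $u\in V(Y)$, then
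\begin{equation}\label{eq:bridge}
\alpha_i^G=\alpha_i^X-\frac{1}{\alpha_u^Y}.
\end{equation}
Second, if $T$ is an invertible symmetric tridiagonal matrix of order $m$ with off-diagonal entries $c_1,\dots,c_{m-1}$, then Cramer's rule gives
\begin{equation}\label{eq:corner}
(T^{-1})_{1,m}=\frac{(-1)^{m-1}c_1\cdots c_{m-1}}{\det T}.
\end{equation}
Third, if $T$ is symmetric and invertible and $(T^{-1})_{v,v}=0$, then for every real $z$,
\begin{equation}\label{eq:rankone}
\big(T-z\ket v\bra v\big)^{-1}=T^{-1}+z\,T^{-1}\ket v\bra v T^{-1}.
\end{equation}
This is a case of the Sherman--Morrison formula, and is checked by multiplying out.

We also need to know how large the inverse of a $0$-$1$ matrix can be.

\begin{theorem}[Alon and Vu \cite{AlonVu}]\label{thm:alonvu}
Let $\kappa(r)$ be the largest absolute value of an entry of the inverse of an invertible $r\times r$ matrix with entries in $\{0,1\}$. Then $\kappa(r)=r^{(1/2+o(1))r}$.
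\end{theorem}

\subsection{The discriminant bound}

All our lower bounds come from the classical discriminant argument of \cite{Mahler}. We include a proof of the version that suits sparse and dense matrices alike.

\begin{lemma}\label{lem:lower}
Let $A$ be an $n\times n$ integer matrix with $\sum_{p,q}A_{p,q}^2\leq nD$, where $D\geq2$. Then $\gap(A)\geq(2D)^{-n^2/4}$.
\end{lemma}
\begin{proof}
Let $\theta_1,\dots,\theta_m$ be the distinct eigenvalues, and assume $m\geq2$. The polynomial $\prod_p(t-\theta_p)$ has integer coefficients and simple roots, so
\[
\prod_{p<q}|\theta_p-\theta_q|^2\geq1.
\]
By Schur's inequality, $\sum_p|\theta_p|^2\leq nD$. Hence the factors of this product add up to at most $m\sum_p|\theta_p|^2\leq n^2D$. One factor is $\gap(A)^2$, and there are $L<n^2/2$ others. If $L=0$ we are done. Otherwise the product of the others is at most $(n^2D/L)^L$, by the inequality of the means. This expression increases with $L$ up to $n^2D/e>n^2/2$, so it is at most $(2D)^{n^2/2}$.
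\end{proof}

\section{Main result}\label{sec:main}

All our main examples come from one construction. Here we describe it and state the results, which are proved in Sections~\ref{sec:barriers} and~\ref{sec:proof}.

A \emph{seed} is a weighted graph $X$ with a root vertex, and $\alpha^X$ denotes the function $\alpha$ of its root. A \emph{barrier} is a weighted graph $B$ with two distinct vertices $i'$ and $j'$ that are exchanged by an automorphism. For a barrier we put
\[
\rho(t)=\bra{i'}(tI-A(B))^{-1}\ket{i'},\qquad
\tau(t)=\bra{i'}(tI-A(B))^{-1}\ket{j'}.
\]
Let $G(X,B)$ consist of $B$, two disjoint copies of $X$ with roots $i$ and $j$, and the two edges $ii'$ and $jj'$. This is the configuration with two cut-edges studied in \cite[Proposition 7]{CJS}.

\begin{proposition}\label{prop:main}
Let $X$ be a seed, $B$ a barrier, $s\in\mathbb R$ and $\varepsilon,\delta>0$. Assume that
\begin{enumerate}
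\item[(i)] $0<|\alpha^X(s)|\leq\varepsilon$;
\item[(ii)] $\rho(s)=\tau(s)=0$;
\item[(iii)] $0<|\tau(t)|\leq\delta$ for all real $t$ with $0<|t-s|\leq\varepsilon$.
\end{enumerate}
Then $\gap(G(X,B))\leq2\delta$.
\end{proposition}

We will find seeds for which $\varepsilon$ is exponentially small in the order of $X$, and barriers for which $\tau$ has a zero at $s$ of multiplicity proportional to the order of $B$. The orders add while the exponents multiply. Mignotte's polynomials $t^d-2(at-1)^2$, on which \cite{ALPS} is based, have close roots for a similar reason \cite{Mignotte}. The outcome is as follows.

\begin{theorem}\label{thm:examples}
The following exist.
\begin{enumerate}
\item[(a)] For all $n\geq12$ and $h\geq2$, a symmetric $n\times n$ matrix with entries in $\{0,1,h\}$ and gap at most $4h^{-(n-3)(n-7)/8}$.
\item[(b)] For all large $n$, a connected graph on at most $n$ vertices with gap at most $n^{-(1/16-o(1))n^2}$.
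\item[(c)] For all large $n$, a tree of maximum degree three and of even order at most $n$, with gap at most $2^{-n^2/132+O(n)}$.
\end{enumerate}
\end{theorem}

The corresponding lower bounds from Lemma~\ref{lem:lower} are
\[
(\sqrt{2n}\,h)^{-n^2/2},\qquad (2n)^{-n^2/4},\qquad 2^{-n^2/2},
\]
and they hold for all matrices of height at most $h$, all graphs and all trees, respectively. Our main result follows.

\begin{theorem}\label{thm:main}
There is an $n_0$ such that, for all $n\geq n_0$ and all integers $h\geq1$,
\[
(nh)^{-n^2/2}\leq g(n,h)\leq \gn(n,h)\leq \gs(n,h)\leq (nh)^{-n^2/25}.
\]
\end{theorem}
\begin{proof}
The first inequality holds because $\sqrt{2n}\leq n$. Parts (a) and (b) of Theorem~\ref{thm:examples} give
\[
\gs(n,h)\leq h^{-(1/8-o(1))n^2}\quad\text{and}\quad \gs(n,h)\leq n^{-(1/16-o(1))n^2},
\]
with error terms independent of $h$. (For $h=1$ the first bound follows from the second.) Raising these to the powers $1/3$ and $2/3$ and multiplying, we get $\gs(n,h)\leq(nh)^{-(1/24-o(1))n^2}$.
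\end{proof}

This answers the question on symmetric and normal matrices in the last section of \cite{ALPS}, up to the constant in the exponent. The results are new for unrestricted matrices too. Part (a) doubles the exponent $n^2/16$ of \cite[Theorem 1.1]{ALPS}. Part (b) gains a factor of order $\log n$ in the exponent of their bound for $0$-$1$ matrices, and so the order of $\log g(n,h)$ is now known for every $h$.

The same construction interpolates between trees and dense graphs.

\begin{theorem}\label{thm:degree}
There are $c>0$ and $n_0$ such that, for $n\geq n_0$ and $3\leq d\leq n$, the least gap of a connected graph with at most $n$ vertices and maximum degree at most $d$ lies between $(2d)^{-n^2/4}$ and $d^{-cn^2}$.
\end{theorem}

\section{Barriers and rational functions}\label{sec:barriers}

Let $A$ be the adjacency matrix of $G(X,B)$, and let $\alpha^{\pm}$ be the function $\alpha_x^A$ for $\ket x=(\ket i\pm\ket j)/\sqrt2$. These are the functions $\alpha_{ij}^{\pm}$ of \cite[Section 4]{CJS}, and the next lemma is our case of the formula given there for their difference.

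\begin{lemma}\label{lem:pm}
We have $\alpha^{\pm}=\alpha^X-\rho\mp\tau$. In particular, $\alpha^--\alpha^+=2\tau$.
\end{lemma}
\begin{proof}
It suffices to consider large $t$. Deleting $i$ and $j$ leaves the disjoint union of $B$ and two copies of $X$ without its root. The automorphism of $B$ shows that the diagonal entry of $(tI-A(B))^{-1}$ at $j'$ is also $\rho$. Thus the Schur complement of $tI-A$ onto $\{i,j\}$ is
\[
\begin{pmatrix}\alpha^X-\rho&-\tau\\-\tau&\alpha^X-\rho\end{pmatrix}.
\]
It has eigenvectors $(1,\pm1)$ with eigenvalues $\alpha^X-\rho\mp\tau$, and its inverse is the block of $(tI-A)^{-1}$ on $\{i,j\}$.
\end{proof}

In \cite{CJS}, a zero of $\alpha^+$ is matched with a zero of $\alpha^-$ by a global perturbation bound, and the two are distinct by strong cospectrality. Our $\tau$ is small only near $s$, so we match the zeros locally. They are distinct because $\tau$ does not vanish at the first one.

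\begin{proof}[Proof of Proposition~\ref{prop:main}]
By (ii) and Lemma~\ref{lem:pm}, $\alpha^+(s)=\alpha^X(s)$. By (i) and Lemma~\ref{lem:locate}, the function $\alpha^+$ has a zero $\theta$ with $0<|\theta-s|\leq\varepsilon$. Then $\alpha^-(\theta)=2\tau(\theta)$, which by (iii) is finite, nonzero, and at most $2\delta$ in absolute value. A second application of Lemma~\ref{lem:locate} gives a zero $\theta'$ of $\alpha^-$ with $0<|\theta'-\theta|\leq2\delta$. Both $\theta$ and $\theta'$ are eigenvalues of $A$.
\end{proof}

We use two kinds of barriers. The \emph{half graph} $H_k$ has vertices $u_1,\dots,u_k$ and $v_1,\dots,v_k$, and its edges are the pairs $u_pv_q$ with $q\leq p$. We take $i'=v_1$ and $j'=u_k$, which are exchanged by the automorphism $u_p\leftrightarrow v_{k+1-p}$. The reason for this choice is the known fact that, up to signs, $H_k$ is the inverse of a path (see \cite{GodsilInverses} for inverses of trees).

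\begin{lemma}\label{lem:half}
For the barrier $H_k$ with $k\geq2$, we have $\rho(0)=\tau(0)=0$, and
\[
0<|\tau(t)|\leq2|t|^{2k-2}\qquad\text{whenever}\qquad 0<|t|\leq\frac1{2\sqrt k}.
\]
\end{lemma}
\begin{proof}
The biadjacency matrix of $H_k$ is the lower triangular all-ones matrix. Its inverse has $1$ on the diagonal, $-1$ just below it, and $0$ elsewhere. Therefore $Q=A(H_k)^{-1}$ is the matrix of the path
\[
v_1,u_1,v_2,u_2,\dots,v_k,u_k
\]
with edge weights alternating between $1$ and $-1$. The ends of this path are $i'$ and $j'$. In particular $\rho(0)=-Q_{i',i'}=0$. Now
\begin{equation}\label{eq:inverse}
(tI-Q^{-1})^{-1}=\frac1t\Big(I-(I-tQ)^{-1}\Big),
\end{equation}
so \eqref{eq:corner} gives
\[
\tau(t)=\pm\frac{t^{2k-2}}{\det(I-tQ)}.
\]
The eigenvalues of $Q$ come in pairs $\pm\mu_1,\dots,\pm\mu_k$, and $\sum_\ell\mu_\ell^2=\frac12\operatorname{tr}Q^2=2k-1$. If $t^2\leq1/(4k)$, then
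\[
\det(I-tQ)=\prod_{\ell=1}^k(1-t^2\mu_\ell^2)\geq1-(2k-1)t^2\geq\frac12.\qedhere
\]
\end{proof}

The second kind is a decorated path in the sense of \cite{CJSdecorated}. For $s\in\{0,1\}$ and $k\geq2$, let $C_{k,s}$ be obtained from the path $P_k$ by attaching at each vertex a pendant path with $s+1$ new vertices. Let $i'$ and $j'$ be the ends of $P_k$. This is a tree on $(s+2)k$ vertices with maximum degree at most three, in which $i'$ and $j'$ have degree two.

\begin{lemma}\label{lem:comb}
For the barrier $C_{k,s}$, we have $\rho(s)=\tau(s)=0$, and
\[
0<|\tau(t)|\leq(4|t-s|)^k\qquad\text{whenever}\qquad 0<|t-s|\leq\frac1{12}.
\]
\end{lemma}
\begin{proof}
The Schur complement of $tI-A(C_{k,s})$ onto the vertices of $P_k$ is $w(t)I-A(P_k)$, where
\[
w(t)=t-\frac1t\quad\text{if } s=0,\qquad
w(t)=t-\frac1{2(t+1)}-\frac1{2(t-1)}\quad\text{if } s=1.
\]
By Cramer's rule and \eqref{eq:corner},
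\[
\rho=\frac{\phi^{P_{k-1}}(w)}{\phi^{P_k}(w)},\qquad \tau=\frac1{\phi^{P_k}(w)}.
\]
Both vanish at $s$, which is a pole of $w$. For $0<|t-s|\leq1/12$, the terms of $w$ other than its pole at $s$ add up to at most $1$ in absolute value. Hence
\[
|w(t)|-2\geq\frac1{2|t-s|}-3\geq\frac1{4|t-s|}.
\]
The zeros of $\phi^{P_k}$ lie in $[-2,2]$, so $|\phi^{P_k}(w)|\geq(|w|-2)^k$, and the bound follows.
\end{proof}

\section{Proof of main result}\label{sec:proof}

It remains to find seeds for which $\alpha^X(0)$ or $\alpha^X(1)$ is very small but not zero. We need one family for each part of Theorem~\ref{thm:examples}. Note that if $A(X)$ is invertible and $i$ is the root, then $\alpha^X(0)=-1/(A(X)^{-1})_{i,i}$.

\begin{lemma}\label{lem:seedh}
For all positive integers $a$ and $h$ there is a seed $X$ on $a$ vertices, whose matrix has entries in $\{0,1,h\}$, such that $|\alpha^X(0)|=h^{-(a-1)}$.
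\end{lemma}
\begin{proof}
Let $A(X)_{p,q}$ be $1$ if $p+q=a+1$, be $h$ if $p+q=a+2$, and be $0$ otherwise. The root is the vertex $1$. This matrix has determinant $\pm1$. The system $A(X)\ket x=\ket1$ reads $x_a=1$ and $x_q+hx_{q+1}=0$ for $q<a$. Therefore $(A(X)^{-1})_{1,1}=x_1=(-h)^{a-1}$.
\end{proof}

\begin{lemma}\label{lem:seedgraph}
For all $r\geq2$ and $\ell\geq0$ there is a connected rooted graph $X$ on at most $2r\ell+3$ vertices such that $|\alpha^X(0)|=2\kappa(r)^{-2\ell}$. Its maximum degree is at most $r+1$, and its root has degree at most $r$.
\end{lemma}
\begin{proof}
Take a matrix attaining $\kappa(r)$ as the biadjacency matrix of a bipartite graph. The inverse of the adjacency matrix of this graph has zero diagonal, and has an entry $\pm\kappa(r)$ at some pair of vertices $u\neq v$. These vertices lie in the same component $Y$. So $Y$ has at most $2r$ vertices and maximum degree at most $r$, and $T=A(Y)$ satisfies
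\[
(T^{-1})_{u,u}=(T^{-1})_{v,v}=0,\qquad |(T^{-1})_{u,v}|=\kappa(r).
\]

Let $X_0$ be a rooted triangle. Obtain $X_{\ell+1}$ from $X_\ell$ and a new copy of $Y$ by joining the root of $X_\ell$ to $v$, and let $u$ be the new root. We claim that $A(X_\ell)$ is invertible, and that the diagonal entry of its inverse at the root is $z_\ell=-\kappa(r)^{2\ell}/2$. This holds for the triangle. If it holds for $\ell$, then the Schur complement of $A(X_{\ell+1})$ onto the new copy of $Y$ is $T-z_\ell\ket v\bra v$. By \eqref{eq:rankone} this matrix is invertible, and the entry of its inverse at $(u,u)$ is $z_\ell\,\kappa(r)^2$. This proves the claim, and we take $X=X_\ell$.
\end{proof}

For trees we work at the point $1$, using a continued fraction that converges geometrically to an integer.

\begin{lemma}\label{lem:seedtree}
For every $\ell\geq0$ there is a rooted tree $X$ on $11\ell+6$ vertices, in which every vertex has at most two children, such that $0<|\alpha^X(1)|\leq4^{-\ell}$.
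\end{lemma}
\begin{proof}
Write $\bullet$ for the tree with one vertex. Write $[S]$ or $[S,T]$ for the tree with a new root joined to the root of $S$, or to the roots of $S$ and $T$. Call $\alpha^T(1)$ the value of $T$. By \eqref{eq:bridge}, the value of a tree is $1$ minus the sum of the reciprocals of the values of its branches. This gives the following table.
\[
\begin{array}{c|ccccc}
\text{tree}&\bullet&U_1=[\bullet,\bullet]&U_2=[U_1]&U_3=[U_1,U_2]&U_4=[\bullet,U_3]\\\hline
\text{order}&1&3&4&8&10\\
\text{value}&1&-1&2&3/2&-2/3
\end{array}
\]
Let $T_0=\bullet$ and $T_{\ell+1}=[U_4,T_\ell]$. Then $T_\ell$ has $11\ell+1$ vertices, and its value $x_\ell$ satisfies $x_0=1$ and $x_{\ell+1}=5/2-1/x_\ell$. By induction,
\[
x_\ell=\frac{2\cdot4^\ell+1}{4^\ell+2}.
\]
The tree $X=[U_2,T_\ell]$ has $11\ell+6$ vertices, and
\[
\alpha^X(1)=1-\frac12-\frac1{x_\ell}=-\frac3{4^{\ell+1}+2}.\qedhere
\]
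\end{proof}

We can now pair the seeds with the barriers.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
(a) Put $m=\lfloor n/2\rfloor-2$, $a=\lceil m/2\rceil+1$ and $k=\lfloor m/2\rfloor+1$, so that $a\geq k\geq3$. Let $X$ be given by Lemma~\ref{lem:seedh}. Then $G(X,H_k)$ has order $2a+2k\leq n$, and its matrix has entries in $\{0,1,h\}$. We have
\[
\varepsilon:=h^{-(a-1)}\leq2^{-(k-1)}\leq\frac1{2\sqrt k}.
\]
By Lemma~\ref{lem:half}, Proposition~\ref{prop:main} applies with $s=0$ and $\delta=2\varepsilon^{2k-2}$. The gap is therefore at most $4h^{-2(a-1)(k-1)}$. Since $m\geq(n-5)/2$,
\[
2(a-1)(k-1)\geq\frac{m^2-1}2\geq\frac{(n-3)(n-7)}8.
\]

(b) Put $r=\lfloor n/8\rfloor$ and $k=\lfloor n/4\rfloor-3$, and let $X$ be given by Lemma~\ref{lem:seedgraph} with $\ell=1$. Then $G(X,H_k)$ is a connected graph on at most $4r+6+2k\leq n$ vertices. By Theorem~\ref{thm:alonvu},
\[
\varepsilon:=2\kappa(r)^{-2}=n^{-(1/8+o(1))n},
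\]
which is less than $1/(2\sqrt k)$ for large $n$. As in (a), the gap is at most $4\varepsilon^{2k-2}=n^{-(1/16+o(1))n^2}$.

(c) Put $\ell=\lfloor(n-24)/44\rfloor$ and $k=2\lfloor n/12\rfloor$, and let $X$ be given by Lemma~\ref{lem:seedtree}. Then $G(X,C_{k,1})$ is a tree of maximum degree three, and its order $22\ell+12+3k$ is even and at most $n$. For large $n$ we have $\varepsilon:=4^{-\ell}\leq1/12$. By Lemma~\ref{lem:comb}, Proposition~\ref{prop:main} applies with $s=1$ and $\delta=(4\varepsilon)^k$. The gap is at most
\[
2\cdot4^{-(\ell-1)k}=2^{-n^2/132+O(n)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The lower bound is Lemma~\ref{lem:lower} with $D=d$. For the upper bound, put $r=\lfloor d/16\rfloor$. By Theorem~\ref{thm:alonvu}, there is a constant $d_0$ such that $r\geq2$ and $\kappa(r)\geq d^{r/3}$ for all $d\geq d_0$. When $3\leq d<d_0$, the trees of Theorem~\ref{thm:examples}(c) suffice, provided that $c$ is small enough.

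Suppose $d\geq d_0$, and let $\ell$ be the largest integer with $2r\ell+3\leq n/4$. As $2r\leq n/8$, we have $2r\ell\geq n/8-3\geq n/9$ for large $n$. The seed $X$ of Lemma~\ref{lem:seedgraph} then satisfies
\[
0<|\alpha^X(0)|\leq\varepsilon:=2d^{-n/27}.
\]
With $k=\lfloor n/4\rfloor$, the graph $G(X,C_{k,0})$ is connected, has at most $n$ vertices, and has maximum degree at most $r+1\leq d$. By Lemma~\ref{lem:comb} and Proposition~\ref{prop:main}, its gap is at most $2(8d^{-n/27})^k\leq d^{-n^2/110}$, once $n$ exceeds an absolute constant.
\end{proof}

\section{Final remarks}

No weighted path could have given Theorem~\ref{thm:main}. Suppose $G$ is a weighted path on $n$ vertices, loops allowed, whose matrix is integral of height at most $h$. Its eigenvalues are simple and lie in $[-3h,3h]$. By \eqref{eq:corner}, the corner entry of the eigenprojector of $\theta$ is a nonzero integer divided by $(\phi^G)'(\theta)$. Thus $|(\phi^G)'(\theta)|\geq1$, and $\gap(G)\geq(6h)^{-(n-2)}$. The tridiagonal examples of \cite{ParlettLu} are therefore essentially optimal in their class, while Theorem~\ref{thm:examples}(c) shows that vertices of degree three are enough to make the exponent quadratic.

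A standard doubling trick carries our result over to the other usual matrices of a graph.

\begin{corollary}
For all large $n$ there is a connected cubic graph on at most $n$ vertices whose adjacency, Laplacian, signless Laplacian and normalized Laplacian matrices all have gap $2^{-\Omega(n^2)}$.
\end{corollary}
\begin{proof}
Let $T$ be the tree of Theorem~\ref{thm:examples}(c), with $\lfloor(n-2)/3\rfloor$ in place of $n$, and let $m$ be its order. Take two copies of $T$. For every vertex $v$ of $T$, add $3-\deg v$ new vertices, each adjacent to both copies of $v$. The number $m+2$ of new vertices is even, so we may add a perfect matching on them. The result is a connected cubic graph on $3m+2$ vertices. Each eigenvector $x$ of $T$ yields an eigenvector $(x,-x,0)$ with the same eigenvalue. Finally, the four matrices are $A$, $3I-A$, $3I+A$ and $I-A/3$.
\end{proof}

The close eigenvalues in \cite[Theorem 1.1]{ALPS} have the extra property of being algebraically conjugate, so they cannot be separated by factoring the characteristic polynomial. Our mirror symmetry splits that polynomial over $\mathbb Q$. The property can be recovered for almost all $h$ by making the splitting take place over a quadratic field instead. We use the counting form of Hilbert's irreducibility theorem \cite{Cohen}: if $R\in\mathbb Q[c,h,t]$ is irreducible and has positive degree in $t$, then its specialization is irreducible in $\mathbb Q[t]$ for all but $o(N^2)$ integer pairs $(c,h)\in[1,N]^2$.

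\begin{theorem}
Fix $n\geq16$ divisible by $8$. For all $h$ outside a set of density zero, some symmetric $n\times n$ integer matrix of height $h$ has two distinct, algebraically conjugate eigenvalues at distance at most $8h^{1-(n-4)^2/8}$.
\end{theorem}
\begin{proof}
Let $k=n/4$ and $P=A(P_k)$. As $k$ is even, the proof of Lemma~\ref{lem:half} shows that $P^{-1}$ has entries in $\{0,\pm1\}$ and zero diagonal. Put $\ket y=P^{-1}\ket k$, and for real $f$ put $Q_f=P+f\ket k\bra k$. By \eqref{eq:rankone}, $Q_f^{-1}=P^{-1}-f\ket y\bra y$.

Let $X$ be the seed of Lemma~\ref{lem:seedh} with $a=k$. Join its root $i$ to the vertex $1$ of the weighted graph with matrix $Q_f^{-1}$. Call the resulting matrix $M_f$, and put $\alpha_f=\alpha_i^{M_f}$. Extending $\ket y$ by zeros, we have $M_f=M_0-f\ket y\bra y$. Since $(Q_f)_{1,1}=0$, equation \eqref{eq:bridge} gives $|\alpha_f(0)|=\varepsilon:=h^{1-k}$. From \eqref{eq:bridge}, \eqref{eq:inverse}, the identity $U^{-1}-V^{-1}=U^{-1}(V-U)V^{-1}$ and \eqref{eq:corner}, we obtain
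\begin{equation}\label{eq:twist}
\alpha_f(t)-\alpha_{f'}(t)=\frac{(f-f')\,t^{2k-2}}{\det(I-tQ_f)\det(I-tQ_{f'})}.
\end{equation}

For an integer $c$ with $1\leq c<h$, let
\[
F=\begin{pmatrix}c&1\\1&0\end{pmatrix},\qquad A=I_2\otimes M_0-F\otimes\ket y\bra y,
\]
and let $f\neq f'$ be the eigenvalues of $F$. Then $A$ is a symmetric integer matrix of order $n$ and height $h$, and it is similar to $M_f\oplus M_{f'}$. We have $|f|,|f'|\leq h$. So for large $h$ and $0<|t|\leq2\varepsilon$, both determinants in \eqref{eq:twist} are at least $1/2$, and
\[
0<|\alpha_f(t)-\alpha_{f'}(t)|\leq8h|t|^{2k-2}.
\]
Two applications of Lemma~\ref{lem:locate} give zeros $\theta$ of $\alpha_f$ and $\theta'$ of $\alpha_{f'}$ with
\[
0<|\theta|\leq\varepsilon,\qquad 0<|\theta-\theta'|\leq8h|\theta|^{2k-2}<|\theta|.
\]
These are eigenvalues of $A$ within the required distance. Moreover $0<|\theta'|\leq2\varepsilon$, so $\alpha_{f'}(\theta)\neq0$ and $\alpha_f(\theta')\neq0$.

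We turn to conjugacy. Regarding $h$ as a variable, write $\bra y(tI-M_0)^{-1}\ket y=q/p$, with $p,q\in\mathbb Q[h,t]$ coprime and $p$ monic in $t$. Here $q\neq0$ and $\deg_tq<\deg_tp$. The Sherman--Morrison formula gives
\[
\bra y(tI-M_f)^{-1}\ket y=\frac q{p+fq}.
\]
Since $\alpha_f(\theta)=0$, some $\theta$-eigenvector of $M_f$ is nonzero at $i$. If it were orthogonal to $\ket y$, it would also be a $\theta$-eigenvector of $M_{f'}$, contrary to $\alpha_{f'}(\theta)\neq0$. Hence $\theta$ is a pole of $q/(p+fq)$, and so a root of $p+fq$. Likewise $\theta'$ is a root of $p+f'q$. Both are therefore roots of
\[
R=(p+fq)(p+f'q)=p^2-q^2+c\,pq.
\]
As a polynomial in $c$, this has degree one and coprime coefficients, so it is irreducible in $\mathbb Q[c,h,t]$. By Hilbert's theorem, for all $h$ outside a set of density zero there is an integer $1\leq c<h$ for which $R$ is irreducible in $\mathbb Q[t]$. For such a pair, $\theta$ and $\theta'$ are conjugate.
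\end{proof}

We have not determined the leading constants. If $h$ is large in terms of $n$ and $\gs(n,h)=h^{-\gamma n^2}$, our results give $1/8-o(1)\leq\gamma\leq1/2+o(1)$. For graphs, with $n$ as the base, the constant lies between $1/16$ and $1/4$. It would be interesting to close either interval.

\end{document}
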